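\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\tg}{\tilde g}
\newcommand{\tk}{\tilde k}
\newcommand{\ko}{\mathring{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of the mass angular momentum inequality for axisymmetric data with small trace}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of X.~Zhou's theorem that $m\geq\sqrt{|J|}$ for axisymmetric vacuum data with two asymptotically flat ends and small trace. Like the original proof, it reduces the problem to the known maximal case. The reduction consists of discarding the trace and applying one explicit radial conformal factor, so no spacetime is constructed and no partial differential equation is solved. The angular momentum is unchanged and the mass drops by a definite amount. The inequality therefore holds with a uniform gap.
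\end{abstract}

\section{Introduction}

The standard picture of gravitational collapse predicts that the mass $m$ and the angular momentum $J$ of axisymmetric vacuum data satisfy $m\geq\sqrt{|J|}$. Dain \cite{D} proved this for a class of maximal data. Chru\'sciel, Li and Weinstein \cite{C,CLW} enlarged the class, allowing in particular matter of nonnegative density when a twist potential exists. Schoen and Zhou \cite{SZ} simplified the proof and weakened the decay assumptions.

Zhou \cite{Z} then replaced maximality by smallness of the trace. He solves the boost problem for the Einstein equations on a manifold with several ends, finds a maximal slice in the resulting spacetime by uniform Fredholm estimates and an inverse function theorem, and applies \cite{SZ} to that slice. For arbitrary trace, Cha and Khuri \cite{CK} reduced the inequality to the solvability of a coupled elliptic system. A recent preprint \cite{O}, which we do not use, announces the related Kerr--Newman Penrose inequality for axisymmetric exteriors.

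In this paper we obtain the main theorem of \cite{Z} (Theorem 1.1 there) by a direct calculation on the initial slice. The notation is explained in Sections \ref{background} and \ref{spaces}.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $(\Si,e)$ be simply connected, axisymmetric and Euclidean at infinity, with two ends. Fix an integer $s\geq7$ and $-\frac32<\delta<-1$. For all $\lambda,N>0$ there are $\epsilon,c>0$ with the following property. If $(g,k)$ is an axisymmetric vacuum data set with $g\geq\lambda e$ and
\[
\|g-e\|_{H_{s+2,\delta+\frac12}}+\|k\|_{H_{s+1,\delta+\frac32}}\leq N,\qquad
\|\tr_gk\|_{H_{s-2,\delta+\frac32}}\leq\epsilon,
\]
then
\begin{equation}
m\geq\sqrt{|J|}+2c.
\end{equation}
\end{theorem}

The hypotheses, including the dependence of $\epsilon$ on $\lambda$ and $N$ alone, are those of \cite{Z}. The term $2c$ is an improvement.

\subsection{Background from general relativity}\label{background}

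As in \cite[Definition 1.3]{Z}, after a translation the assumption on $(\Si,e)$ means the following. We have $\Si=\R^3\setminus\{0\}$, with coordinates $x$ on the end at $\infty$ and $x'=x/|x|^2$ on the end at $0$. The smooth metric $e$ is Euclidean in these coordinates far out on each end. It is invariant under the field $\xi=\partial_\varphi$ of rotations about the $x^3$-axis. We put $r=|x|$ and $r'=|x'|=1/r$.

An \emph{axisymmetric data set} is a Riemannian metric $g$ and a symmetric $2$-tensor $k$ on $\Si$, both invariant under $\xi$. Write $\tau=\tr_gk$ and $\ko=k-\frac13\tau g$. The data are \emph{maximal} if $\tau=0$, and \emph{vacuum} if
\begin{equation}\label{vacuum}
R_g=|k|_g^2-\tau^2,\qquad \dv_gk=d\tau.
\end{equation}
The ADM mass is
\begin{equation}\label{mass}
m=\lim_{R\to\infty}\frac1{16\pi}\int_{\{r=R\}}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,dS.
\end{equation}
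We always measure it at $\infty$. Nothing is lost, since the inversion $x\mapsto x'$ exchanges the ends and commutes with the rotations.

Let $Z$ be the vector field $g$-dual to $k(\xi,\cdot)$, and define the $2$-form $\Omega(g,k)=\iota_ZdV_g$. Since $\xi$ is tangent to the sphere $S=\{r=1\}$, the angular momentum is
\begin{equation}\label{J}
J=\frac1{8\pi}\int_S(k-\tau g)(\xi,\nu)\,dS_g=\frac1{8\pi}\int_S\Omega(g,k),
\end{equation}
where $\nu$ is the outer unit normal. For vacuum data $\Omega(g,k)$ is closed, because the Killing equation gives $\dv_gZ=(\dv_gk)(\xi)=\xi(\tau)=0$.

\subsection{Ideas and main results}

As is exploited in \cite{CLW,CK}, the proof of the maximal case needs only part of the vacuum equations. The next definition records that part. Here $f=O_j(|y|^{a})$ means that $\partial^if=O(|y|^{a-i})$ for $0\leq i\leq j$, and $o_j$ is defined likewise.

\begin{definition}\label{admissible}
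Let $\frac12<\beta<1$. An axisymmetric data set $(g,k)$ is \emph{$\beta$-admissible} if
\begin{itemize}
\item[(1)] on each end, $g_{ij}-\delta_{ij}=O_6(|y|^{-\beta})$ and $k_{ij}=O_5(|y|^{-1-\beta})$ in coordinates $y$ which are a constant multiple of $x$ or of $x'$, and $(g,k)$ is of class $C^6\times C^5$ on $\Si$;
\item[(2)] $R_g$ is integrable and $R_g\geq|k|_g^2-\tau^2$;
\item[(3)] $\Omega(g,k)$ is closed.
\end{itemize}
\end{definition}

Maximal admissible data satisfy $m\geq\sqrt{|J|}$ (Corollary \ref{maximal}). It is therefore enough to deform the given data to maximal admissible data with the same $J$ and no larger mass.

Replacing $k$ by $\ko$ preserves $J$, (1) and (3), but the inequality in (2) may then fail by $\frac23\tau^2$. A superharmonic conformal factor $u$ restores it. If $u$ tended to $1$ on both ends, this would raise the mass. We let $u$ decrease instead, from $1$ at $\infty$ to a smaller constant on the second end. Such a function can be superharmonic and still lower the mass at $\infty$. Since only a differential inequality is required, and $r$ has no critical points on $\Si$, we can write $u$ down as a function of $r$.

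\begin{theorem}[\textbf{Deformation Theorem}]\label{deformation}
Given $\frac12<\beta<1$ and $\lambda,\Lambda>0$, there are a constant $c>0$ and a smooth radial function $u:\Si\to[\frac12,1]$, depending only on $e,\beta,\lambda,\Lambda$, with the following property. Suppose that $(g,k)$ is $\beta$-admissible, that
\begin{equation}\label{bounds}
g\geq\lambda e,\qquad\|g-e\|_{C^1_\beta}+\|k\|_{C^0_{\beta+1}}\leq\Lambda,
\end{equation}
and that $\|\tau\|_{C^0_{\beta+1}}\leq\sqrt c$. Then
\[
(\tg,\tk)=(u^4g,\;u^{-2}\ko)
\]
is maximal and $\beta$-admissible, with angular momentum $J$ and mass $m-2c$.
\end{theorem}

\begin{remark}
The tools are classical. The scaling $(u^4g,u^{-2}\ko)$ is that of Lichnerowicz \cite{L}. Trading scalar curvature against mass by a conformal factor goes back to Schoen and Yau \cite{SY}, and Bray \cite{B} lowers the mass by a harmonic factor which shrinks the other ends. Our $u$ is made by the convexification familiar from Hopf's barrier. That there is room to lower the mass reflects Dain's insight that an asymptotically flat second end costs more energy than the cylindrical end of extreme Kerr; see \cite[Section 2]{CLW}.
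\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $\beta$ with $\frac12<\beta<\delta+2<1$. The embedding (\ref{sobolev}) gives a constant $C_0$, independent of the data, such that
\[
\|g-e\|_{C^6_\beta}+\|k\|_{C^5_{\beta+1}}\leq C_0N,\qquad
\|\tau\|_{C^0_{\beta+1}}\leq C_0\|\tau\|_{H_{2,\delta+\frac32}}\leq C_0\epsilon.
\]
By (\ref{vacuum}), $R_g$ decays at the rate $2+2\beta>3$, so it is integrable. Thus $(g,k)$ is $\beta$-admissible. Take $c$ from Theorem \ref{deformation} with $\Lambda=C_0N$, and put $\epsilon=\sqrt c/C_0$. Corollary \ref{maximal}, applied to $(\tg,\tk)$, gives $m-2c\geq\sqrt{|J|}$.
\end{proof}

\begin{remark}
The proof needs only $s\geq6$ and smallness of $\tau$ in $C^0_{\beta+1}$, and it allows matter subject to Definition \ref{admissible}. It bypasses, and does not reprove, the existence of a maximal slice in the vacuum development \cite[Theorem 1.6]{Z}.
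\end{remark}

Section \ref{preliminaries} fixes the norms and recalls the maximal case. Section \ref{conformal}, which uses nothing from Section \ref{preliminaries} but the notation, constructs $u$ and proves Theorem \ref{deformation}.

\section{Preliminaries}\label{preliminaries}

\subsection{Weighted spaces}\label{spaces}

Define
\begin{equation}\label{h}
h=\frac1{1+r}\in(0,1),\qquad\si=\frac1{h(1-h)}=r+2+r'.
\end{equation}
Note that $1-h=1/(1+r')$ and $\si\geq4$. The function $\si$ is comparable to $1$ plus the $e$-distance from a fixed point, and hence to the weight used in \cite{Z}. With $D$ the connection of $e$, put
\[
\|T\|_{C^j_a}=\sup_\Si\sum_{i\leq j}\si^{a+i}|D^iT|_e,\qquad
\|T\|^2_{H_{j,b}}=\sum_{i\leq j}\int_\Si\si^{2(b+i)}|D^iT|_e^2\,dV_e.
\]
The weighted Sobolev theorem \cite{CC} gives a continuous inclusion
\begin{equation}\label{sobolev}
H_{j+2,b}\subset C^j_a\qquad\text{for }a<b+\tfrac32.
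\end{equation}

\subsection{The maximal case}

The maximal case consists of the two published results below, on which \cite{Z} also rests. Neither assumes the vacuum equations: the first concerns a metric, and the second a pair of functions. In this subsection $(\rho,\phi,z)$ are cylindrical coordinates on $\R^3$, $\bar r=\sqrt{\rho^2+z^2}$, and $\partial$ and $d\bar x$ are the associated Euclidean gradient and volume element.

\begin{theorem}[Chru\'sciel {\cite[Theorem 2.9 and Section 3.1]{C}}]\label{brill}
Let $g$ be an axisymmetric metric on $\Si$ with $R_g\geq0$ integrable. Suppose that $g_{ij}-\delta_{ij}=o_6(|y|^{-1/2})$, with square integrable first derivatives, on both ends. Then $\Si$ can be identified with $\R^3\setminus\{0\}$, keeping the chosen end at infinity, so that $\xi=\partial_\phi$ and
\begin{equation}\label{brillform}
g=e^{2\alpha-2U}(d\rho^2+dz^2)+\rho^2e^{-2U}(d\phi+a_\rho\,d\rho+a_z\,dz)^2,
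\end{equation}
with coefficients independent of $\phi$. The function $\alpha$ is bounded, and for some constant $U_*$,
\begin{equation}\label{U}
U=o_3(\bar r^{-1/2})\ \text{ as }\bar r\to\infty,\qquad
U=2\log\bar r+U_*+o_2(\bar r^{1/2})\ \text{ as }\bar r\to0.
\end{equation}
Moreover,
\begin{equation}\label{brillmass}
8\pi m\geq\int_{\R^3}\Big(|\partial U|^2+\tfrac12e^{2\alpha-2U}R_g\Big)\,d\bar x.
\end{equation}
\end{theorem}

These facts are also recalled in \cite[(2.9)]{CLW} and \cite[Section 4.1]{SZ}.

\begin{theorem}[Schoen--Zhou {\cite[Theorem 4.2]{SZ}}]\label{energy}
Let $U,w$ be $\phi$-independent functions on $\R^3\setminus\{0\}$. Suppose that $U$ satisfies (\ref{U}) and that, for some $K$ and some $\mu>\frac32$,
\begin{equation}\label{w}
|\partial w|\leq K\rho^2\bar r^{-\mu}\ \text{ for }\bar r\geq1,\qquad
|\partial w|\leq K\rho^2\bar r^{\mu-6}\ \text{ for }\bar r\leq1.
\end{equation}
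If the constant values of $w$ on the two halves of the axis differ by $4|J|$, then
\[
\int_{\R^3}\Big(|\partial U|^2+\frac{e^{4U}}{\rho^4}|\partial w|^2\Big)\,d\bar x\geq8\pi\sqrt{|J|}.
\]
\end{theorem}

The right side is the value of the integral for extreme Kerr \cite{D}. In \cite{SZ} the constant $U_*$ is zero. This can be arranged by passing to $(U(\cdot/L),L^2w(\cdot/L))$, which multiplies both sides by $L$. For completeness we recall from \cite{D,CLW,SZ} how the two theorems combine.

\begin{corollary}\label{maximal}
Every maximal $\beta$-admissible data set satisfies $m\geq\sqrt{|J|}$.
\end{corollary}

\begin{proof}
Theorem \ref{brill} applies, since $R_g\geq|k|_g^2$ and $\beta>\frac12$. The form $\Omega=\Omega(g,k)$ is closed and $\xi$-invariant, so $\iota_\xi\Omega$ is closed by Cartan's formula. As $\Si$ is simply connected, $\iota_\xi\Omega=dw$. The function $w$ is $\xi$-invariant and takes constant values $w_\pm$ on the two half-axes. Integrating first over the orbits in (\ref{J}) gives $8\pi|J|=2\pi|w_+-w_-|$.

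In an orthonormal frame with third vector $\xi/|\xi|_g$ we have
\[
|dw|_g^2=|\xi|_g^4(k_{13}^2+k_{23}^2)\leq\tfrac12|\xi|_g^4|k|_g^2.
\]
Since $|\xi|_g=\rho e^{-U}$ and $|dw|_g=e^{U-\alpha}|\partial w|$, it follows that
\begin{equation}\label{twist}
\frac{e^{4U}}{\rho^4}|\partial w|^2\leq\tfrac12e^{2\alpha-2U}|k|_g^2\leq\tfrac12e^{2\alpha-2U}R_g.
\end{equation}
In particular $|\partial w|\leq\rho^2e^{\alpha-3U}|k|_g$. By (\ref{brillform}) and (\ref{U}), the distance from a fixed point is comparable to $\bar r$ near $\infty$ and to $1/\bar r$ near $0$. The decay of $k$ therefore gives (\ref{w}) with $\mu=1+\beta$. Now insert (\ref{twist}) into (\ref{brillmass}) and apply Theorem \ref{energy}.
\end{proof}

\section{Conformal deformation}\label{conformal}

Fix $\frac12<\beta<1$ and $\lambda,\Lambda>0$, and let $h$ and $\si$ be as in (\ref{h}).

\subsection{The conformal factor}

\begin{lemma}\label{estimates}
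There is a constant $C\geq1$, depending only on $e,\beta,\lambda,\Lambda$, such that (\ref{bounds}) implies
\[
C^{-1}\si^{-4}\leq|dh|_g^2\leq C\si^{-4},\qquad
|\Delta_gh|\leq C\si^{-2-2\beta},\qquad
|\ko|_g^2\leq C\si^{-2-2\beta}.
\]
\end{lemma}

\begin{proof}
Near $\infty$ we have
\[
|dh|_e=(1+r)^{-2},\qquad|D^2h|_e=O(r^{-3}),\qquad\Delta_eh=-2r^{-1}(1+r)^{-3}.
\]
Near $0$ the same formulas hold for $1-h$, with $r'$ in place of $r$. On the remaining compact set $h$ is smooth and $dh\neq0$. Hence on all of $\Si$, $|dh|_e$ is comparable to $\si^{-2}$, $|D^2h|_e=O(\si^{-3})$ and $\Delta_eh=O(\si^{-4})$.

By (\ref{bounds}) we have $\lambda e\leq g\leq(1+\Lambda)e$. This gives the first estimate, and also the third, since $|\ko|_g\leq|k|_g$. Furthermore $g^{ij}-e^{ij}=O(\si^{-\beta})$, and the difference $\Gamma$ of the connections of $g$ and $e$ is $O(\si^{-1-\beta})$, with constants depending only on $\lambda$ and $\Lambda$. Thus
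\[
\Delta_gh=\Delta_eh+(g^{ij}-e^{ij})D_iD_jh-g^{ij}\Gamma_{ij}^lD_lh=O(\si^{-3-\beta}).
\]
Since $3+\beta\geq2+2\beta$, the second estimate follows.
\end{proof}

For $0\leq t\leq1$ define
\[
P(t)=34\,C^2\int_0^t\big(v(1-v)\big)^{2\beta-2}\,dv.
\]
The integral converges at both endpoints because $\beta>\frac12$. Set
\begin{equation}\label{u}
c=\tfrac12\exp(-P(1)),\qquad F(t)=c\int_0^t\exp(P(v))\,dv,\qquad u=1-F(h).
\end{equation}
The derivative $F'$ increases from $c$ to $\frac12$, and $F(t)\leq tF'(t)$. Therefore
\begin{equation}\label{F}
c\leq F'\leq\tfrac12,\qquad0\leq F\leq F',\qquad\tfrac12\leq u\leq1.
\end{equation}

\begin{lemma}\label{factor}
The function $u$ is smooth on $\Si$, and has the following properties.
\begin{itemize}
\item[(i)] If (\ref{bounds}) holds, then $\Delta_gu=O(\si^{-2-2\beta})$ and
\[
-\Delta_gu\geq33\,C\,F'(h)\,\si^{-2-2\beta}.
\]
\item[(ii)] With $u_0=1-F(1)\geq\frac12$,
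\[
u=1-\frac cr+O_6(r^{-2\beta})\ \text{ as }r\to\infty,\qquad
u=u_0+O_6(1/r')\ \text{ as }r'\to\infty.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $F$ is smooth on $(0,1)$, so $u$ is smooth. We have $F''=P'F'$ and $P'(h)=34\,C^2\si^{2-2\beta}$. Hence
\[
-\Delta_gu=F'(h)\big(34\,C^2\si^{2-2\beta}|dh|_g^2+\Delta_gh\big),
\]
and (i) follows from Lemma \ref{estimates}.

As $t\to0$ we have $P(t)=O_6(t^{2\beta-1})$. So $F'(t)=c+O_6(t^{2\beta-1})$ and $F(t)=ct+O_6(t^{2\beta})$. In the same way $F(1-t)=F(1)-\frac12t+O_6(t^{2\beta})$. Substituting $t=1/(1+r)$ in the first expansion and $t=1/(1+r')$ in the second gives (ii), since $1<2\beta<2$.
\end{proof}

\subsection{Proof of the Deformation Theorem}

Let $c$ and $u$ be given by (\ref{u}), and let $(g,k)$ be as in Theorem \ref{deformation}. The pair $(\tg,\tk)=(u^4g,u^{-2}\ko)$ is maximal, and it is axisymmetric because $u$ is radial.

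\medskip\noindent\emph{Scalar curvature.}
We have $R_{\tg}=u^{-5}(-8\Delta_gu+R_gu)$, which is integrable by Lemma \ref{factor}(i). Also $|\tk|_{\tg}^2=u^{-12}|\ko|_g^2$, and $R_g\geq|\ko|_g^2-\frac23\tau^2$ by admissibility. Since $u\leq1$,
\begin{equation}\label{key}
u^5\big(R_{\tg}-|\tk|_{\tg}^2\big)\geq-8\Delta_gu-(u^{-7}-u)|\ko|_g^2-\tau^2.
\end{equation}
The convex function $v\mapsto v^{-7}-v$ agrees with $255(1-v)$ at $v=\frac12$ and at $v=1$. So (\ref{F}) gives
\[
0\leq u^{-7}-u\leq255\,F(h)\leq255\,F'(h).
\]
The smallness of the trace and (\ref{F}) give
\[
\tau^2\leq c\,\si^{-2-2\beta}\leq C\,F'(h)\,\si^{-2-2\beta}.
\]
Inserting these bounds and Lemmas \ref{estimates} and \ref{factor}(i) into (\ref{key}), we obtain
\[
u^5\big(R_{\tg}-|\tk|_{\tg}^2\big)\geq(264-255-1)\,C\,F'(h)\,\si^{-2-2\beta}>0.
\]
This is condition (2) of Definition \ref{admissible}.

\medskip\noindent\emph{Angular momentum.}
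The $\tg$-dual of $\tk(\xi,\cdot)$ is $u^{-6}(Z-\frac13\tau\xi)$, and $dV_{\tg}=u^6dV_g$. Hence
\[
\Omega(\tg,\tk)=\Omega(g,k)-\tfrac13\,\iota_{\tau\xi}dV_g.
\]
The last form is closed, because $\dv_g(\tau\xi)=0$. It restricts to zero on $S$, because $\xi$ is tangent to $S$. So condition (3) holds, and $J$ is unchanged by (\ref{J}).

\medskip\noindent\emph{Asymptotics and mass.}
Since $g-e\to0$ on both ends, $(g,k)$ satisfies condition (1) in the coordinates $x$ and $x'$ themselves. By Lemma \ref{factor}(ii), $(\tg,\tk)$ satisfies it in the coordinates $x$ and $u_0^2x'$. On the end at $\infty$, as $1+\beta>2\beta$,
\[
\tg_{ij}=g_{ij}-\frac{4c}{r}\,\delta_{ij}+O_1(r^{-2\beta}).
\]
The middle term adds $-8c/r^2$ to the integrand of (\ref{mass}), and hence $-2c$ to the mass. The last term adds $O(R^{1-2\beta})$ to the integral, which tends to zero. The mass of $\tg$ is therefore $m-2c$, and Theorem \ref{deformation} is proved.\qed

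\noindent Theorem, section and equation numbers in citations refer to the arXiv versions.

\end{document}
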